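# $Q$-Reflexivity by a Direct Argument

Claude

*Autonomous unpublished manuscript*

Throughout, $E$ is a real or complex Banach space with closed unit ball $B_E$, and $\mathcal P({}^nE)$ is the space of continuous $n$-homogeneous polynomials on $E$, normed by the supremum over $B_E$. Aron and Dineen [2, Theorem 5] gave sufficient conditions for $\mathcal P({}^nE)$ to have the Radon–Nikodym property (RNP), and for $\mathcal P({}^nE)''$ to be canonically isomorphic to $\mathcal P({}^nE'')$. They applied these conditions to a James space modelled on Tsirelson's space. In this note we give a short proof of their theorem and then verify the example.

The proof in [2] rests on a chain of substantial results. Farmer's theorem [11] gives weak sequential continuity of polynomials. Theorems of Aron, Hervés and Valdivia [3] then identify $\mathcal P({}^nE)$ with an injective tensor power of $E'$. The dual of that power is computed by Grothendieck's duality theory [14], and the assertion about RNP uses projections supplied by Sims and Yost [18]. For later work on the bidual see [6, 12, 15, 19]. For the duality step, in the form of the equality of integral and nuclear polynomials, see [5, 7].

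We assume none of these results. A single induction on the degree places $\mathcal P({}^nE)$ inside $C(B_{E''})$, and we work in that space. A functional is then a measure, and one Bochner integral turns the measure into a tensor, in any degree. Injective tensor products, integral polynomials and approximation by polynomials of finite type in norm are not needed, and restriction to a norming subspace replaces the projections. The argument also removes the approximation property from the first half of the theorem and gives an isometry in the second.

We write $\widehat\bigotimes_{n,s,\pi}E$ for the completed symmetric projective tensor product, whose dual is isometrically $\mathcal P({}^nE)$. The map $x\mapsto\otimes_nx$ is norm continuous and $\|\otimes_nx\|=\|x\|^n$. Every tensor has the form $\sum_i\lambda_i\otimes_nx_i$ with $\sum_i|\lambda_i|<\infty$ and $(x_i)$ bounded, and by rescaling we can arrange that $\|x_i\|\to0$.

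Suppose that each $P\in\mathcal P({}^nE)$ has an extension $\tilde P\in\mathcal P({}^nE'')$ which is weak\* continuous on bounded sets. By Goldstine's theorem, $\tilde P$ is unique and $P\mapsto\tilde P$ is a linear isometry. Hence there is a contraction
$$J_n:\widehat\bigotimes_{n,s,\pi}E''\longrightarrow\mathcal P({}^nE)',\qquad J_n(\otimes_nz)(P)=\tilde P(z).$$

**Definition 1** ([2]). *The space $E$ is $Q$-reflexive if, for every $n$, these extensions exist and the transpose ${}^tJ_n:\mathcal P({}^nE)''\to\mathcal P({}^nE'')$ is a surjective isomorphism.*

Beyond basic functional analysis, the proof of the theorem uses the following textbook facts.

**(A)** Every normalised weakly null sequence has a subsequence $(w_j)$ for which the limits
$$\Big\|\sum_{i=1}^ka_if_i\Big\|:=\lim_{\substack{j_1<\dots<j_k\\ j_1\to\infty}}\Big\|\sum_{i=1}^ka_iw_{j_i}\Big\|$$
exist and define a norm in which $(f_i)$ is an unconditional basic sequence, called the *spreading model* (Brunel and Sucheston; see [4]).

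**(B)** If $\ell_1\not\hookrightarrow E$, every bounded sequence in $E$ has a weakly Cauchy subsequence (Rosenthal and Dor; see [9, Chapter XI]).

**(C)** A Banach space has RNP if and only if all its separable closed subspaces do. Separable dual spaces have RNP. If $X'$ has RNP, every separable subspace of $X$ has a separable dual [10, Chapters III and VII].

A spreading model has a *lower $q$-estimate* if $\|\sum a_if_i\|\ge c(\sum|a_i|^q)^{1/q}$ for some $c>0$ and all finite scalar sequences. We say that $E$ has *property* (S) if there is no such estimate, with $q<\infty$, for any spreading model of a normalised weakly null sequence in $E$. This is the hypothesis of [2, Theorem 5], and it passes to subspaces.

**Proposition 2.** *If $E$ has (S) and $\ell_1\not\hookrightarrow E$, then every $P\in\mathcal P({}^nE)$ has an extension $\tilde P\in\mathcal P({}^nE'')$ which is weak\* continuous on bounded sets. Thus $\mathcal P({}^nE)$ embeds isometrically in $C(B_{E''})$, where $B_{E''}$ carries the weak\* topology.*

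**Proof.** Let $A$ be the symmetric $n$-linear form of $P$. Define an operator $T$ from $E$ into the Banach space of continuous $(n-1)$-linear forms by $Tx=A(x,\cdot,\dots,\cdot)$. We show by induction on $n$ that $\|Tu_j\|\to0$ for every weakly null sequence $(u_j)$.

This is clear for $n=1$. For $n\ge2$, the inductive hypothesis applied to $A(y,\cdot,\dots,\cdot)$ gives
$$A(y,u_j,*,\dots,*)\to0\tag{1}$$
whenever $y$ is fixed, $(u_j)$ is weakly null, and the remaining arguments, which may depend on $j$, are bounded.

We claim that $P(w_j)\to0$ for every weakly null $(w_j)$. If not, after passing to a subsequence and normalising, $(w_j)$ has a spreading model $(f_i)$ and $P(w_j)\to c\ne0$. By (1) and the binomial formula, $P(y+aw_j)\to P(y)+a^nc$ for every vector $y$ and scalar $a$. Using this $k$ times, we obtain for $a_1,\dots,a_k\ge0$
$$|c|\sum_{i=1}^ka_i^n=\lim_{j_1}\cdots\lim_{j_k}\Big|P\Big(\sum_{i=1}^ka_iw_{j_i}\Big)\Big|\le\|P\|\,\Big\|\sum_{i=1}^ka_if_i\Big\|^n.$$
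Since $(f_i)$ is unconditional, it has a lower $n$-estimate, contrary to (S). This proves the claim.

If $(u_k)$ and $(v_k)$ are weakly null, the scalar polynomials $t\mapsto P(v_k+tu_k)$ therefore tend to $0$ pointwise. They have degree at most $n$, so their coefficients tend to $0$. In particular, with exponents denoting repeated arguments,
$$A(u_k,v_k^{\,n-1})\to0.\tag{2}$$

Now suppose that $(u_j)$ is weakly null and $\|Tu_j\|\not\to0$. By polarisation and (B), after passing to a subsequence there are $\delta>0$ and a weakly Cauchy sequence $(x_j)$ in $B_E$ with $|A(u_j,x_j^{\,n-1})|>2\delta$ for all $j$. For fixed $k$, (1) shows that replacing $x_j$ by $x_j-x_k$ changes $A(u_j,x_j^{\,n-1})$ by an amount tending to $0$ as $j\to\infty$. So there is $j(k)>k$ with
$$\big|A\big(u_{j(k)},(x_{j(k)}-x_k)^{n-1}\big)\big|>\delta .$$
Both $(u_{j(k)})_k$ and $(x_{j(k)}-x_k)_k$ are weakly null. This contradicts (2) and completes the induction.

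It follows that $T$ sends weakly Cauchy sequences to norm Cauchy sequences. By (B), $T$ is compact, and hence weak-to-norm continuous on bounded sets. For $x_i,y_i\in B_E$, symmetry gives
$$|A(x_1,\dots,x_n)-A(y_1,\dots,y_n)|\le\sum_{i=1}^n\|T(x_i-y_i)\|.$$
So $A$ is weakly uniformly continuous on bounded sets. By Goldstine's theorem it extends to a function on $(E'')^n$ which is weak\* continuous on bounded sets. The extension is bounded on the unit ball and $n$-linear by continuity, and its diagonal is $\tilde P$. ∎

**Theorem 3.** *Let $E$ have property (S).*

*(a) If $E'$ has RNP, then so does $\mathcal P({}^nE)$, for every $n$.*

*(b) If $E''$ has RNP and the approximation property, then every $J_n$ is a surjective isometry. In particular, $E$ is $Q$-reflexive.*

**Proof.** (a) Let $H$ be a closed subspace of $\mathcal P({}^nE)$ with a dense sequence $(P_j)$. Choose a countable set $D\subset B_E$ with $\|P_j\|=\sup_D|P_j|$ for all $j$, and let $F$ be its closed linear span. Restriction to $F$ embeds $H$ isometrically in $\mathcal P({}^nF)$.

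By (C), $F'$ is separable. Hence $\ell_1\not\hookrightarrow F$, and $B_{F''}$ is weak\* compact and metrisable. By Proposition 2, the dual space $\mathcal P({}^nF)$ embeds in the separable space $C(B_{F''})$. By (C), $\mathcal P({}^nF)$ has RNP, hence so does $H$, and hence so does $\mathcal P({}^nE)$.

(b) If $E$ contained $\ell_1$, then $E''$ would contain $\ell_\infty'$. That space fails RNP by (C), because $\ell_1\hookrightarrow\ell_\infty$. So Proposition 2 applies. Write $K=B_{E''}$. Since $J_n$ is a contraction, it suffices to show that it maps the unit ball onto the unit ball and is injective.

Let $\psi\in\mathcal P({}^nE)'$ have norm one. The Hahn–Banach and Riesz theorems give a Borel probability measure $\mu$ on $K$ and a Borel function $h$ with $|h|=1$ such that
$$\psi(P)=\int_Kh\tilde P\,d\mu\qquad(P\in\mathcal P({}^nE)).$$
For Borel sets $B\subset K$ define $m(B)\in E''$ by $m(B)(\phi)=\int_Bz(\phi)\,d\mu(z)$, $\phi\in E'$. Then $\|m(B)\|\le\mu(B)$, so RNP provides a Bochner integrable density $g:K\to B_{E''}$ for $m$ with respect to $\mu$. Thus, for each fixed $\phi\in E'$, we have $g(z)(\phi)=z(\phi)$ for almost every $z$.

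The functions $f\in C(K)$ with $f\circ g=f$ almost everywhere form a closed, self-adjoint, unital subalgebra. It contains every function $z\mapsto z(\phi)$, so it equals $C(K)$ by the Stone–Weierstrass theorem. Since $z\mapsto\otimes_nz$ is norm continuous, the Bochner integral
$$u=\int_Kh(z)\otimes_ng(z)\,d\mu(z)\in\widehat\bigotimes_{n,s,\pi}E''$$
exists. It satisfies $\|u\|\le1$ and
$$(J_nu)(P)=\int_Kh\,(\tilde P\circ g)\,d\mu=\int_Kh\tilde P\,d\mu=\psi(P).$$

For injectivity, suppose that $J_nv=0$. Write $v=\sum_i\lambda_i\otimes_nz_i$ with $\sum_i|\lambda_i|<\infty$ and $\|z_i\|\to0$. Given $\varepsilon>0$, the approximation property yields an operator
$$Sz=\sum_{l=1}^r\xi_l(z)y_l,\qquad \xi_l\in E''',\ y_l\in E'',$$
with $\sup_i\|Sz_i-z_i\|<\varepsilon$. By Goldstine's theorem each $\xi_l$ is the pointwise limit on $E''$ of a bounded net in $E'$, and such a net converges uniformly on norm compact sets. We may therefore take every $\xi_l$ in $E'$.

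For $Q\in\mathcal P({}^nE'')$, the polynomial $Q\circ S$ is then weak\* continuous, so it equals $\tilde P$ for $P=(Q\circ S)|_E$. Consequently
$$\sum_i\lambda_iQ(Sz_i)=(J_nv)(P)=0.$$
As $Q$ is uniformly continuous on bounded sets, letting $\varepsilon\to0$ gives $\sum_i\lambda_iQ(z_i)=0$. This holds for every $Q$, so $v=0$. ∎

This proves [2, Theorem 5]. The rest of the note concerns the nonreflexive example, [2, Proposition 15].

Let $(t_j)$ be the unit vector basis of Tsirelson's original space $T^*$. We write $v<w$ if the support of $v$ ends before that of $w$ begins. We use three standard properties.

(i) The basis $(t_j)$ is normalised and boundedly complete.

(ii) If $v_1<\dots<v_k$ are supported beyond the index $k$, then $\|\sum v_i\|\le2\max\|v_i\|$.

(iii) $\|\sum d_jt_{j+r}\|\le\|\sum d_jt_j\|$ for every $r\ge0$.

The first follows from reflexivity. The second is dual to the defining inequality for the norm of $T$ [16, p. 95], and the third follows by duality from [8, Proposition I.9(3)].

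A *system* $p$ is an increasing sequence of positive integers, grouped into pairs $(p_1,p_2),(p_3,p_4),\dots$. For a finite system and a scalar sequence $a$, put
$$D_pa=\sum_j(a_{p_{2j-1}}-a_{p_{2j}})\,t_j .$$
The space $T_J^*$ of [2] is the completion of $c_{00}$ under $\|a\|=\sup_p\|D_pa\|_{T^*}$. Truncating $a\in c_{00}$ after the index $N$ has the same effect on $D_pa$ as moving the entries of $p$ that exceed $N$ beyond the support of $a$. So the unit vectors $(e_i)$ form a monotone basis. Also $\|e_1+\dots+e_N\|=1$ for all $N$, since at most one pair contributes.

**Proposition 4.** *If $u_1<\dots<u_{2^m}$ are finitely supported vectors in the unit ball of $T_J^*$, then $\|\sum u_i\|\le4m+2$. Consequently $T_J^*$ has (S) and its basis is shrinking.*

**Proof.** First let $v_1<\dots<v_l$ be nonzero vectors in the unit ball of $T^*$, with $l\le2^m$. The support of $v_i$ begins no earlier than $i$, so (ii) applies to each group $2^s<i\le2^{s+1}$. Hence $\|\sum v_i\|\le1+2m$.

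Now fix $p$ and list the nonzero vectors $D_pu_i$ in order. The support of each ends no later than that of the next begins. No index lies in three of these supports, because a pair meets the supports of at most two of the $u_i$. So the preceding estimate applies separately to the odd-numbered and the even-numbered vectors of the list. Thus $\|D_p\sum u_i\|\le4m+2$.

It follows that the averages $2^{-m}\sum_{i\le2^m}u_i$ of any normalised block sequence tend to $0$. No functional can then have real part at least $\delta>0$ along such a sequence, so the basis is shrinking. Finally, a normalised weakly null sequence has a subsequence which differs from a normalised block sequence by a norm null sequence. Its spreading model therefore satisfies $\|f_1+\dots+f_{2^m}\|\le4m+2$, which excludes a lower bound $c\,2^{m/q}$. ∎

**Remark.** Some growth in $m$ is necessary. The pairs $(2j,2j+1)$ give $\|\sum_{j=n}^{2n}e_{2j}\|\ge\|t_1+\dots+t_{n+1}\|$, which is unbounded by (i). Proposition 4 thus takes the place of the constant bound stated in Corollary 10 of the arXiv version of [2].

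**Proposition 5.** *The space $T_J^*$ has codimension one in its bidual. It is $Q$-reflexive, and all the spaces $\mathcal P({}^nT_J^*)$ have RNP.*

**Proof.** Since the basis is shrinking, $(T_J^*)''$ is the space of sequences $a$ for which $\sum a_ie_i$ has bounded partial sums [16, Proposition 1.b.2]. The subspace $T_J^*$ consists of those for which the series converges. In particular, $\mathbf 1=(1,1,\dots)$ lies in the bidual but not in $T_J^*$.

Let $a\in(T_J^*)''$. Then $\sup_p\|D_pa\|<\infty$, so by (i)
$$\sum_j(a_{p_{2j-1}}-a_{p_{2j}})\,t_j\quad\text{converges for every infinite system }p.\tag{3}$$
The terms of each such series tend to $0$, so $a$ is a Cauchy sequence. After subtracting a multiple of $\mathbf 1$ we may assume that $a_i\to0$.

Suppose that $a\notin T_J^*$. Then for some $\delta>0$ there are finite intervals $I$, arbitrarily far to the right, with $\|a1_I\|>2\delta$. We show that every finite system $p$ can be prolonged to a finite system $p'$ with $\|D_{p'}a-D_pa\|>\delta$. Repeating this indefinitely contradicts (3).

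Let $p$ have $m$ pairs and put $\eta=\delta/(2m+2)$. Choose such an interval $I$, to the right of $p$, on which $|a_i|\le\eta$. Choose a system $q$ with $\|D_q(a1_I)\|>2\delta$, and let $q'$ consist of the pairs of $q$ contained in $I$. At most two other pairs meet $I$, and each contributes at most $\eta$. By (iii), $\|D_{q'}a\|>2\delta-2\eta$. Each term of $D_{q'}a$ has norm at most $2\eta$, so the sum of its terms after the first $m$ has norm greater than $\delta$. Replacing the first $m$ pairs of $q'$ by $p$ gives the required $p'$.

Hence $(T_J^*)''=T_J^*\oplus\operatorname{span}\{\mathbf 1\}$. This space has a basis, and so has the approximation property. Both it and $(T_J^*)'$ are separable dual spaces, and so have RNP. Proposition 4 and Theorem 3 give the remaining assertions. ∎

Finally, we record the ideas we have borrowed. The claim inside Proposition 2 is a case of Farmer's theorem [11]. Deriving a lower estimate from a polynomial which does not vanish along a weakly null sequence is the idea of that work and of [13]. Subtracting an earlier term from a weakly Cauchy sequence is a classical device (compare [3, 17]), and the link between compactness of $T$ and weak uniform continuity comes from [3]. Here the one inductive statement (1) serves for both arguments.

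The use of a Bochner density to obtain a nuclear representation goes back to Grothendieck [14] (see [10, Chapter VI]), and was applied to multilinear maps by Alencar [1]. The passage to weak\* continuous finite rank operators is also standard. The isometry in Theorem 3(b) can be deduced from [5, 7] as well, and we claim no priority for either refinement of the statement. Our contribution is the shorter route.
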